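# Nuclear embeddings of Besov and Triebel–Lizorkin spaces on arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haroske, Leopold and Skrzypczak studied nuclear Sobolev embeddings on uniformly E-porous quasi-bounded domains. We give an exact criterion, with a two-sided estimate of the nuclear norm, for every pair of Besov or Triebel–Lizorkin spaces in their setting, including all limiting cases. For a large range of parameters the criterion holds on every open set. We also identify a range where it fails for general open sets, and there we prove a capacity criterion for reflexive Triebel–Lizorkin spaces.

## 1. Results

### Setting

For $i=1,2$ let $A_i$ be $B^{s_i}_{p_i,q_i}(\mathbb R^d)$ or $F^{s_i}_{p_i,q_i}(\mathbb R^d)$; the two spaces may be of different types. We assume $s_1>s_2$ and $1\le p_i,q_i\le\infty$. As in [7], $p_i<\infty$ for $F$-spaces, and $1<p_i<\infty$ if $s_i=0$.

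Let $\Omega\subset\mathbb R^d$ be open and nonempty. For $s\le0$, $\bar A(\Omega)$ is the restriction space $A(\Omega)$. For $s>0$ we allow either of two conventions, the same for both spaces.

* $\bar A(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $A$. Here nothing is assumed about $\Omega$.
* $\bar A(\Omega)=\{f\in A:\operatorname{supp}f\subset\overline\Omega\}$. This space only sees $\overline\Omega$, and we then assume $\Omega=\operatorname{int}\overline\Omega$ and $|\partial\Omega|=0$.

The second convention is that of [7]. Its two assumptions hold when $\Omega$ is *E-porous*, meaning that each ball $B(x,r)$ with $x\in\partial\Omega$ and $r<1$ contains a ball of radius $cr$ disjoint from $\overline\Omega$.

We study the embedding
$$\mathrm{id}:X=\bar A_1(\Omega)\to Y=\bar A_2(\Omega),$$
and write $\nu$ for the nuclear norm. Put $u_i=q_i$ for a $B$-space and $u_i=p_i$ for an $F$-space. Define
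$$\frac1t=\min\Big(1,\frac1{p_1'}+\frac1{p_2}\Big),\qquad \frac1\tau=\min\Big(1,\frac1{u_1'}+\frac1{u_2}\Big),$$
$$\kappa_1=s_1-\frac d{p_1},\qquad \kappa_2=-s_2-\frac d{p_2'},\qquad \delta=s_1-s_2-\frac d{p_1}+\frac d{p_2}=\kappa_1+\kappa_2+d .$$
Since $1/t\ge\max(1/p_1',1/p_2)$, the inequality $\delta>d/t$ gives
$$s_2\ge0\ \Rightarrow\ \kappa_1>0>\kappa_2,\qquad s_1\le0\ \Rightarrow\ \kappa_2>0>\kappa_1. \tag{1}$$

Let $\mathcal D_j$ be the dyadic cubes of side $\ell_Q=2^{-j}$, and let $\mathcal D=\bigcup_{j\ge0}\mathcal D_j$. For $\mathcal G\subset\mathcal D$ put $\mathcal G_j=\mathcal G\cap\mathcal D_j$ and
$$\alpha_j(\mathcal G)=2^{-j\delta}(\#\mathcal G_j)^{1/t}\qquad(0^0=0,\ \infty^0=\infty).$$
Set $\Lambda(\mathcal G)=\|\alpha(\mathcal G)\|_{\ell_\tau}$ if $\alpha(\mathcal G)\in c_0$, and $\Lambda(\mathcal G)=\infty$ otherwise.

For the family of all $Q\subset\Omega$ we write $\Lambda(\Omega)$. Its counts are the box packing numbers $b_j=\#\{Q\in\mathcal D_j:Q\subset\Omega\}$ of Leopold and Skrzypczak [9]. Put $b(\Omega)=\limsup j^{-1}\log_2b_j$.

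### Previous results

On bounded Lipschitz domains, nuclearity is equivalent to $\delta>d/t$, by Pietsch [11] and Triebel [14]. See [3, 6] for generalised smoothness on such domains. Clark [2] and König [8] studied operator ideal properties of Sobolev embeddings on unbounded domains under quantitative geometric hypotheses.

The best result I know for the present problem is [7, Theorem 3.16 and Corollary 3.20]. It assumes that $\Omega$ is quasi-bounded and *uniformly* E-porous, which provides a wavelet basis on $\Omega$.

* If $b(\Omega)<\infty$, then $\delta>b(\Omega)/t$ is sufficient and $\delta\ge b(\Omega)/t$ is necessary.
* If $b(\Omega)=\infty$, nuclearity holds exactly when $t=\infty$ and $\delta>0$.
* For two Besov spaces, the proof gives the exact condition $\Lambda(\Omega)<\infty$ on these domains. For $F$-spaces the limiting case is left undecided.

### New results

**Theorem A.** (i) For all parameters and all $\Omega$, if $\mathrm{id}$ is nuclear, then $\delta>d/t$ and $\Lambda(\Omega)\lesssim\nu(\mathrm{id})$.

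(ii) The embedding is nuclear if and only if $\Lambda(\Omega)<\infty$, and then $\nu(\mathrm{id})\asymp\Lambda(\Omega)$, in each of these cases:

* (a) $s_2\ge0$ or $s_1<0$;
* (b) $s_2<0<s_1$, $\kappa_1\kappa_2\neq0$ and $\max(\kappa_1,\kappa_2)>0$;
* (c) $s_1\ne0$, and $|B(x,r)\setminus\overline\Omega|\ge cr^d$ for all $x\in\partial\Omega$ and $0<r<1$;
* (d) $\Omega$ is E-porous.

In (i), (a) and (b) the constants do not depend on $\Omega$.

Case (d) settles the whole setting of [7]. Cases (a) and (b) remove porosity altogether.

**Corollary.** For two $F$-spaces, in any of the cases (a)–(d), $\mathrm{id}$ is nuclear if and only if
$$\delta t>d\quad\text{and}\quad\int_\Omega\min\big(1,\operatorname{dist}(x,\Omega^c)\big)^{\delta t-d}\,dx<\infty .$$
In particular, for every nonempty open $\Omega$ and $1<p<\infty$, the embedding $W_0^{k,p}(\Omega)\to L_p(\Omega)$ is nuclear if and only if $k>d$ and $\int_\Omega\min(1,\operatorname{dist}(x,\Omega^c))^{k-d}dx<\infty$.

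When $\kappa_1,\kappa_2<0$, box counting does not decide nuclearity (Example 2), and capacities take its place. Write $Q=x_Q+\ell_QQ_0$ with $Q_0=[0,1)^d$, and put $f^Q(x)=f(x_Q+\ell_Qx)$. Let $\lambda Q$ denote the open concentric dilate of $Q$. With $A_2'=F^{-s_2}_{p_2',q_2'}(\mathbb R^d)$, define
$$\operatorname{cap}_1(Q)=\inf_{f\in X}\|1-f^Q\|_{A_1(3Q_0)},\qquad \operatorname{cap}_2(Q)=\inf_{g\in C_c^\infty(\Omega)}\|1-g^Q\|_{A_2'(3Q_0)} .$$
These are rescaled capacities of the complement of $\Omega$ in $3Q$.

**Theorem B.** Let $A_1,A_2$ be $F$-spaces with $1<p_i,q_i<\infty$, $s_2<0<s_1$ and $\kappa_1,\kappa_2<0$. There is $\gamma_0>0$ such that, for $0<\gamma\le\gamma_0$ and every $\Omega$, $\mathrm{id}$ is nuclear if and only if
$$\sum\big\{\ell_Q^{\delta t}:Q\in\mathcal D,\ \operatorname{cap}_1(Q)<\gamma,\ \operatorname{cap}_2(Q)<\gamma\big\}<\infty .$$
The sum is comparable to $\nu(\mathrm{id})^t$, with constants independent of $\Omega$.

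For sets not covered by (c) or (d), I do not obtain an exact criterion when $s_1\kappa_1\kappa_2=0$, or when $\kappa_1,\kappa_2<0$ and Theorem B does not apply. However, if $\max(\kappa_1,\kappa_2)>0$, all $b_j$ and $b(\Omega)$ are finite, and $\delta>b(\Omega)/t$, then $\mathrm{id}$ is always nuclear. To see this, slightly decrease $s_1$, slightly increase $s_2$, and apply (a) or (b).

The proofs use the wavelet theorem on $\mathbb R^d$ and standard facts about embeddings, smooth multipliers and duality. Lemma 5 replaces the wavelet basis on $\Omega$.

## 2. Summing nuclear operators over cubes

We often use $\nu(T)\le\operatorname{rank}(T)\|T\|$, which follows from Auerbach's lemma. The next lemma extends the finite norm formulas of Tong [12] and [7, Theorem 2.9] to arbitrary blocks.

**Lemma 1.** For finitely many nuclear operators $T_k:X_k\to Y_k$,
$$\nu\Big(\bigoplus T_k:\ell_{p_1}(X_k)\to\ell_{p_2}(Y_k)\Big)=\|(\nu(T_k))\|_{\ell_t}.$$

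*Proof.* A representation $\sum_nx_n'\otimes y_n$ of the direct sum gives $\nu(T_k)\le\sum_n\|x'_{n,k}\|\|y_{n,k}\|$. The inequalities of Minkowski and Hölder give "$\ge$".

For $t=1$, "$\le$" is the triangle inequality. For $t>1$, take $c_k>\nu(T_k)$ and write $T_k=c_k\mathbb E(x_k'\otimes y_k)$. Here the $(x_k',y_k)$ are independent, symmetric, discrete random pairs of vectors of norm at most one. Factor $c_k=a_ka_k'$ with $\|a\|_{p_1'}\|a'\|_{p_2}=\|c\|_t$. Then $\bigoplus T_k=\mathbb E\big[(a_kx_k')_k\otimes(a_k'y_k)_k\big]$. ∎

Let $L\ge4$ be a constant, to be fixed in Section 3. A family of cubes is *separated* if the cubes $LQ$ are pairwise disjoint. Each $\mathcal D_j$ is a union of boundedly many separated families. For a sequence indexed by cubes, $\|c\|_{u,p}$ is the $\ell_u$-norm over $j$ of the $\ell_p$-norms over $\mathcal D_j$.

In the rest of this section $\delta>d/t$. For fixed $c$,
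$$\#\mathcal G_j'\lesssim\sum_{i\le j+c}2^{(j-i)d}\#\mathcal G_i\ \text{ for all }j\quad\Longrightarrow\quad\Lambda(\mathcal G')\lesssim\Lambda(\mathcal G).\tag{2}$$
Indeed, $\alpha_j(\mathcal G')\lesssim\sum_{i\le j+c}2^{-(j-i)(\delta-d/t)}\alpha_i(\mathcal G)$, and Young's inequality applies.

**Lemma 2.** If $0<\Lambda(\mathcal G)<\infty$, there is a locally finite partition $\mathcal W\subset\mathcal D$ of $\mathbb R^d$ such that:

1. $LW\cap LW'\neq\emptyset$ implies $\ell_W\le4\ell_{W'}$;
2. each $Q\in\mathcal G$ lies in some $W\in\mathcal W$, strictly if $\ell_Q<1$;
3. $\Lambda(\mathcal W)\lesssim\Lambda(\mathcal G)$.

*Proof.* Enumerate the unit cubes. Add to $\mathcal G$ all generation-$j_n$ subcubes of the $n$-th one, where $\sum_n2^{-j_n(\delta-d/t)}\le\Lambda(\mathcal G)$. This at most doubles $\Lambda$, so we may assume that $\mathcal G$ covers $\mathbb R^d$.

Using the maximum norm, put
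$$\rho(x)=\sup_{Q\in\mathcal G}\Big(\ell_Q-\frac{\operatorname{dist}(x,Q)}{4L}\Big).$$
Then $0<\rho\le1$, and $\rho$ is $1/(4L)$-Lipschitz. Let $\mathcal W$ consist of the maximal $W\in\mathcal D$ with $\ell_W\le2\sup_W\rho$. This is a locally finite partition. Property 2 holds because $\rho\ge\ell_Q$ on each $Q\in\mathcal G$.

Maximality gives $\ell_W/2\le\sup_W\rho\le\ell_W$. Hence $\ell_W/4\le\rho\le5\ell_W/4$ on $LW$, which proves 1. Finally, for each $W$ there is $Q\in\mathcal G$ with $\ell_Q\ge\ell_W/2$ and $\operatorname{dist}(W,Q)\le4L\ell_Q$. So (2) proves 3. ∎

**Lemma 3.** Let $e_Q$ be seminorms on $X$, and let $Y_Q$ be Banach spaces mapped linearly into $Y$. Suppose that on every finite separated family
$$\|(e_Q(f))\|_{u_1,p_1}\lesssim\|f\|_X,\qquad\Big\|\sum h_Q\Big\|_Y\lesssim\|(\|h_Q\|_{Y_Q})\|_{u_2,p_2}.$$
Let $\mathcal G$ be finite, and for $Q\in\mathcal G$ let $T_Q:(X,e_Q)\to Y_Q$ satisfy $\nu(T_Q)\le\ell_Q^\delta$. Then $\nu(\sum_{\mathcal G}T_Q:X\to Y)\lesssim\Lambda(\mathcal G)$.

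*Proof.* If $\mathcal G$ is separated, apply Lemma 1 twice. In general, take $\mathcal W$ from Lemma 2, and let $\mathcal W^m$ consist of the cubes $m$ generations below a cube of $\mathcal W$. These families, for $m\ge0$, cover $\mathcal G$.

By property 1, each $LQ$ with $Q\in\mathcal W^m$ meets boundedly many others, uniformly in $m$. So $\mathcal W^m$ splits into boundedly many separated families. Since $\Lambda(\mathcal W^m)=2^{-m(\delta-d/t)}\Lambda(\mathcal W)$, we can sum over $m$. ∎

## 3. Localisation

Fix a small $\varepsilon>0$ and an integer $M>|s_1|+|s_2|+d+2$. Let $\mathcal P$ be the polynomials of degree less than $M$.

Let $A=A^s_{p,q}$ with $|s|<M-d-1$, and define $u$ as in Section 1. Put $A^\pm=A$ in the $F$-case and $A^\pm=B^{s\pm\varepsilon}_{p,p}$ in the $B$-case. Define
$$|f|_Q=\ell_Q^{d/p-s}\|f^Q\|_{A^-(3Q_0)},\qquad \|h\|_Q=\ell_Q^{d/p-s}\|h^Q\|_{A^+}.$$
If $\ell_Q<1$, let $e_Q(f)=\inf_{P\in\mathcal P}|f-P|_Q$. Let $H_Q$ be the space of $h\in A^+$ that are supported in $\overline{3Q}$ and annihilate $\mathcal P$, normed by $\|h\|_Q$. If $\ell_Q=1$, put $e_Q=|\cdot|_Q$ and omit the moment condition.

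**Lemma 4.** On every finite separated family $\mathcal H$,
$$\|(e_Q(f))\|_{u,p}\lesssim\|f\|_A,\tag{3}$$
$$\Big\|\sum h_Q\Big\|_A\lesssim\|(\|h_Q\|_Q)\|_{u,p}\qquad(h_Q\in H_Q).\tag{4}$$
If $s>0$, the moment condition is not needed in (4). In (3), $e_Q$ may be replaced by $|\cdot|_Q$ in two situations:

* $s<0$;
* $s=0$, $p<\infty$, $\Omega$ is E-porous, and $2Q$ meets $\partial\Omega$ for each $Q\in\mathcal H$ with $\ell_Q<1$.

*Proof.* Use sufficiently smooth compactly supported Daubechies wavelets $\psi_R$, $R\in\mathcal D$, normalised in $L_\infty$. There are boundedly many for each $R$, including the scaling function when $\ell_R=1$. Put
$$w_R=\ell_R^{-s-d}\max|\langle f,\psi_R\rangle|,\qquad w_k=\sum_{R\in\mathcal D_k}w_R1_R .$$
By [13, Theorem 1.20], the wavelet expansion is an isomorphism onto the corresponding sequence space. In particular, $\|f\|_B\asymp\|(w_k)\|_{\ell_q(L_p)}$, and $\|f\|_F\asymp\|S\|_p$ where $S=\|(w_k)\|_{\ell_q}$.

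Choose $L$ so that, whenever $\operatorname{supp}\psi_R$ meets $4Q$, the smaller of $Q,R$ lies in the $L$-fold dilate of the larger. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Below, $Q\in\mathcal H_j$.

*Proof of (3).* Split the expansion of $f$ on $3Q$ into the levels $k\ge j$ and $k<j$. After rescaling, the first part is again a wavelet series. Its $|\cdot|_Q$-norm is therefore at most a constant times
$$\|S\|_{L_p(LQ)}\quad(F\text{-case}),\qquad\sum_{k\ge j}2^{-(k-j)\varepsilon}\|w_k\|_{L_p(LQ)}\quad(B\text{-case}).$$
Separation and Young's inequality give the required bound for this part.

For $k<j$, subtract a Taylor polynomial from each relevant $\psi_R^Q$. The remainder has $C^M(4Q_0)$-norm $O(2^{-(j-k)M})$. With $w_k^*=\sum_{R\in\mathcal D_k}w_R1_{LR}$, these levels contribute at most a constant times
$$\sum_{k<j}2^{-(j-k)(M-s)}\|w_k^*\|_{L_p(Q)}.\tag{5}$$
In the $B$-case, use $\|w_k^*\|_p\lesssim\|w_k\|_p$ and Young's inequality. In the $F$-case, use $w_k^*\lesssim(\mathcal MS^{1/2})^2$ and the maximal theorem in $L_{2p}$. This proves (3). If no polynomial is subtracted, (5) holds with $M$ replaced by $0$, which suffices for $s<0$.

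Now consider the porous case with $s=0$; the argument is in the spirit of [5]. For some fixed $m_0$, every cube has a descendant $m_0$ generations down that misses $\partial\Omega$. By iteration, for $R\in\mathcal D_k$ the cubes of $\mathcal H_{k+m}$ fill a proportion $O(2^{-m\eta})$ of $LR$, for some $\eta>0$. Hence
$$\sum_{Q\in\mathcal H_{k+m}}\|w_k^*\|_{L_p(Q)}^p\lesssim2^{-m\eta}v_k^p,\qquad v_k^p=\sum_{R\in\mathcal D_k,\ 2LR\cap\partial\Omega\ne\emptyset}w_R^p|R| .$$
It remains to show $\|(v_k)\|_{\ell_u}\lesssim\|f\|_A$, which is clear in the $B$-case. In the $F$-case, for each $R$ in the last sum choose a ball in $CR$, of radius comparable to $\ell_R$, on which $\operatorname{dist}(\cdot,\partial\Omega)\asymp\ell_R$. These balls have bounded overlap, and $w_R\lesssim(\mathcal MS^{1/2})^2$ on the ball chosen for $R$. Thus $\sum v_k^p\lesssim\|S\|_p^p$.

*Proof of (4).* Put $a_Q=\|h_Q\|_Q$. For $k\ge j$, the function $w_k(h_Q)$ is supported in $LQ$. Rescaling gives $\|(w_k(h_Q))_{k\ge j}\|_{L_p(\ell_q)}\lesssim a_Q$ in the $F$-case, and $\|w_k(h_Q)\|_p\lesssim2^{-(k-j)\varepsilon}a_Q$ in the $B$-case. Separation and Young's inequality handle these levels.

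For $k<j$, the moment condition and Taylor's formula give
$$w_k(h_Q)\lesssim2^{-(j-k)(M+s)}\mathcal A_kg_Q,\qquad g_Q=a_Q|Q|^{-1/p}1_Q,$$
where $\mathcal A_k$ averages over balls of radius $C2^{-k}$. In the $B$-case, use that $\mathcal A_k$ is a contraction on $L_p$, together with Young's inequality. In the $F$-case, sum over $k$ and $Q$ and test against $0\le v\in L_{p'}$. The result is at most
$$C\int\sum_Q g_Q\,\mathcal Mv\lesssim\|a\|_p\|v\|_{p'} .$$
Without moments the same estimates hold with $M$ replaced by $0$, which suffices for $s>0$. ∎

For $A=B^s_{p,p}$, including $p=\infty$, the lemma also holds with $\varepsilon=0$. Indeed, treat the levels $k\ge j$ as in the $F$-case and the levels $k<j$ as in the $B$-case.

We may therefore rescale a cube $R$ to $Q_0$ and apply the lemma to $A^\mp$ themselves. If $W$ runs over cubes $m\ge1$ generations below $R$, this gives
$$\|(e_W(f))\|_{\ell_p}\lesssim2^{m\varepsilon}e_R(f),\qquad\Big\|\sum h_W\Big\|_R\lesssim2^{m\varepsilon}\|(\|h_W\|_W)\|_{\ell_p}\quad(h_W\in H_W).\tag{6}$$
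For the first inequality, apply (3) to an extension of $(f-P)^R|_{3Q_0}$.

Fix $0\le\theta\in C_c^\infty(2Q_0)$, positive on $\overline{Q_0}$, whose integer translates sum to one. Define $\theta_Q$ by $\theta_Q^Q=\theta$. For $\ell_Q<1$, define $\Pi_Qf\in\mathcal P$ by requiring $\langle f-\Pi_Qf,\theta_QP\rangle=0$ for all $P\in\mathcal P$. For $\ell_Q=1$, put $\Pi_Q=0$. By rescaling, these projections are uniformly bounded in $|\cdot|_Q$. Hence
$$|f-\Pi_Qf|_Q\lesssim e_Q(f).\tag{7}$$

## 4. Proof of Theorem A(i)

Choose a real $\psi\in C_c^\infty(\operatorname{int}Q_0)$ that annihilates $\mathcal P$ and has $\int\psi^2=1$. For $Q\subset\Omega$, define $h_Q\in X$ and $\mu_Q\in Y'$ by
$$h_Q^Q=\ell_Q^{\kappa_1}\psi,\qquad\mu_Q(v)=\ell_Q^{d/p_2-s_2}\langle v^Q,\psi\rangle .$$
By Lemma 4, on finite separated families,
$$\Big\|\sum c_Qh_Q\Big\|_X\lesssim\|c\|_{u_1,p_1},\qquad\|(\mu_Q(v))\|_{u_2,p_2}\lesssim\|v\|_Y,\qquad\mu_{Q'}(h_Q)=\ell_Q^\delta1_{Q=Q'}.\tag{8}$$

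Suppose $\mathrm{id}=\sum x_k'\otimes y_k$, with $\|y_k\|\le1$ and $\sum\|x_k'\|<\infty$. Each $b_j$ is finite, since otherwise (8) contradicts compactness. Also $b_j\ge c_\Omega2^{jd}$ for large $j$.

We first show that $2^{-j\delta}b_j^{1/t}\to0$. Take a separated family of $n\gtrsim b_j$ cubes of generation $j$ in $\Omega$. Put $\xi_k(Q)=x_k'(h_Q)$ and $\zeta_k(Q)=\mu_Q(y_k)$. Then $\|\xi_k\|_{p_1'}\lesssim\|x_k'\|$ and $\|\zeta_k\|_{p_2}\lesssim1$.

Fix $N$ and $\eta>0$. By Chebyshev's inequality, for at least $n/2$ cubes the vector $n^{1/p_2}(\zeta_k(Q))_{k\le N}$ lies in a bounded subset of $\mathbb C^N$ that is independent of $j$. For large $j$, the pigeonhole principle gives at least $n/5$ disjoint pairs $(Q,Q')$ with
$$|\zeta_k(Q)-\zeta_k(Q')|\le\eta n^{-1/p_2}\qquad(k\le N).$$
For each pair, $2^{-j\delta}=\sum_k\xi_k(Q)(\zeta_k(Q)-\zeta_k(Q'))$. Summing over the pairs and applying Hölder's inequality gives
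$$n2^{-j\delta}\lesssim n^{1-1/t}\Big(\eta\sum_{k\le N}\|x_k'\|+\sum_{k>N}\|x_k'\|\Big).$$
Since $N$ and $\eta$ are arbitrary, the claim follows. It implies $\delta>d/t$.

Next, (8) and Lemma 1 give $\Lambda(\mathcal H)\lesssim\nu(\mathrm{id})$ for every finite separated family $\mathcal H$ of cubes in $\Omega$. From any finite family $\mathcal F$ of such cubes, choose a separated subfamily $\mathcal H$ greedily, in order of decreasing size. For each $Q\in\mathcal F$ there is then $R\in\mathcal H$ with $\ell_R\ge\ell_Q$ and $LR\cap LQ\neq\emptyset$. By (2),
$$\Lambda(\mathcal F)\lesssim\Lambda(\mathcal H)\lesssim\nu(\mathrm{id}).\tag{9}$$
Letting $\mathcal F$ increase proves (i). ∎

Note that $\Lambda(\Omega)<\infty$ also forces $\delta>d/t$. **In Sections 5–7 we assume $\delta>d/t$.**

## 5. A local decomposition without boundary regularity

Nuclearity need not survive passing to a subspace of the target or to a quotient of the source. We therefore need nuclear representations adapted to $\Omega$. The construction below selects nearly optimal lifts linearly on spaces of bounded dimension, a device familiar from Whitney extension problems (cf. [4]).

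Fix $\chi\in C_c^\infty(3Q_0)$ with $\chi=1$ on $2Q_0$.

**Lemma 5.** Let $E_i=B^{\sigma_i}_{r_i,r_i}$ with $1<r_i<\infty$. Suppose that the numbers $\delta_E,t_E$ of this pair, defined as in Section 1, satisfy $\delta_E>d/t_E$. Let $V\subset E_1$ be any linear subspace with $C_c^\infty(\mathbb R^d)\cdot V\subset V$. Then $f\mapsto\chi f$ is nuclear from $V$ into the closure of $\chi V$ in $E_2$. Its nuclear norm is bounded independently of $V$.

*Proof.* Treat $E_1,E_2$ as $F$-spaces. In this proof $|\cdot|_Q$ and $e_Q$ refer to $E_1$, while $\|\cdot\|_Q$ and $H_Q$ refer to $E_2$.

Let $\mathcal C_j$ be the $O(2^{jd})$ cubes $Q\in\mathcal D_j$ for which $2Q$ meets $3Q_0$. For $Q\in\mathcal C_j$ put
$$n_Q(f)=e_Q(f)+2^{-jd}\|f\|_{E_1}.$$
This is an equivalent norm on $V$. By (3), $\|(n_Q(f))_{Q\in\mathcal C_j}\|_{r_1}\lesssim\|f\|_{E_1}$.

Let $N_Q$ be the space of $f\in V$ such that $\theta_Q\theta_{Q'}f$ annihilates $\mathcal P$ for every $Q'$ of generation $j\pm1$. It is closed, and its codimension is at most some $n_0=n_0(d,M)$.

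Take an Auerbach basis of $(V,n_Q)/N_Q$, and lift its vectors to vectors of norm at most $2$. This gives a linear map $G_Q:V\to V$ of rank at most $n_0$ with
$$f-G_Qf\in N_Q,\qquad n_Q(G_Qf)\le2n_0\,n_Q(f).$$
Summing the moment conditions over $Q'\in\mathcal D_{j+1}$ shows that $\Pi_Q$ vanishes on $N_Q$. By (7),
$$|f-G_Qf|_Q\lesssim n_Q(f).\tag{10}$$

Put $P_jf=\sum_{Q\in\mathcal C_j}\theta_QG_Qf\in V$. On $3Q_0$ we have
$$P_{j+1}f-P_jf=\sum_{Q\in\mathcal C_j,\ Q'\in\mathcal C_{j+1}}T_{Q,Q'}f,\qquad T_{Q,Q'}f=\theta_Q\theta_{Q'}\big[(f-G_Qf)-(f-G_{Q'}f)\big].$$
Each $T_{Q,Q'}$ has rank at most $2n_0$ and takes values in $V\cap H_Q$. On a fixed compact set, $E_1$ embeds in $E_2$. So (10) and rescaling give
$$\|T_{Q,Q'}f\|_Q\lesssim2^{-j\delta_E}\big(n_Q(f)+n_{Q'}(f)\big).$$
The pairs with $\theta_Q\theta_{Q'}\ne0$ split into boundedly many classes in which the cubes $Q$ are distinct and separated. Lemma 1 and (4) now give
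$$\nu\big(\chi(P_{j+1}-P_j):V\to\overline{\chi V}\big)\lesssim2^{-j(\delta_E-d/t_E)}.$$
These bounds are summable, and $\chi P_0$ has bounded rank and norm.

Finally, $\chi(f-P_jf)=\chi\sum_{Q\in\mathcal C_j}\theta_Q(f-G_Qf)$. By (4), (10) and Hölder's inequality, its $E_2$-norm is $O(2^{-j(\delta_E-d/t_E)}\|f\|_{E_1})$. So the telescoping series represents $f\mapsto\chi f$. ∎

From now on, $|\cdot|_Q$ and $e_Q$ refer to $A_1$, while $\|\cdot\|_Q$ and $H_Q$ refer to $A_2$. Take $\varepsilon$ much smaller than $\delta-d/t$, and smaller than each nonzero $|s_i|$ and $|\kappa_i|$.

For a partition $\mathcal W$ from Lemma 2, put $\varphi_W=\theta_W/\sum_{W'}\theta_{W'}$. The rescaled functions $\varphi_W^W$ are bounded in every $C^k$, uniformly in $W$.

**Lemma 6.** For $W\in\mathcal W$ there are linear functionals $\lambda_k$ on $A_1+\mathcal P$ and distributions $h_k$ supported in $2W$ such that
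$$\varphi_Wf=\sum_k\lambda_k(f)h_k\ \text{ in }\Omega\quad(f\in X),\qquad|\lambda_k(\cdot)|\le|\cdot|_W,\qquad\sum_k\|h_k\|_W\lesssim\ell_W^\delta .$$
If $s_2>0$, then $h_k\in Y$. If $s_2\le0$, then $\lambda_k(f)$ depends only on $f|_\Omega$.

*Proof.* Choose $1<r_i<\infty$ with $|d/r_i-d/p_i|<\varepsilon$. Put $E_1=B^{s_1-2\varepsilon}_{r_1,r_1}$ and $E_2=B^{s_2+2\varepsilon}_{r_2,r_2}$. Then $\delta_E>d/t_E$. On a fixed compact set, $A_1^-\hookrightarrow E_1$ and $E_2\hookrightarrow A_2^+$.

Suppose $s_2>0$. Apply Lemma 5 to $V=\{f^W:f\in X\text{ compactly supported}\}$, and extend the functionals to $E_1$ by Hahn–Banach. This gives
$$\varphi_W^Wf^W=\sum x_k'(\chi f^W)\,\varphi_W^Wy_k .$$
After scaling back, the vectors lie in the $A_2$-closure of $\varphi_WX$. This closure is contained in $Y$ under either convention.

Suppose $s_2\le0$, and let $U=\ell_W^{-1}(\Omega-x_W)$. The pair $(E_2',E_1')$ has the same $\delta_E$ and $t_E$. Lemma 5, applied to this pair with $V=C_c^\infty(U)$, gives
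$$\chi g=\sum\langle y_k,g\rangle z_k\quad(g\in V),\qquad\sum\|y_k\|_{E_2}\|z_k\|_{E_1'}\lesssim1,$$
where each $z_k$ lies in the closure of $\chi C_c^\infty(U)$. Transposing and multiplying by $\varphi_W^W$, we obtain
$$\varphi_W^Wf^W=\sum\langle f^W,z_k\rangle\,\varphi_W^Wy_k\quad\text{in }U .$$
These functionals depend only on $f^W|_{U\cap3Q_0}$.

In both cases, normalising the functionals and scaling back produces the factor $\ell_W^\delta$. ∎

## 6. The upper estimate

By Lemma 4, the following choices satisfy the hypotheses of Lemma 3.

* If $s_1>0$, use the seminorms $e_Q$ on $X\subset A_1$. If $s_1<0$, use $\inf\{|g|_Q:g\in A_1,\ g|_\Omega=f\}$ instead.
* If $s_2\le0$, use $Y_Q=H_Q$, mapped into $Y$ by restriction. If $s_2>0$, use the elements of $Y\cap A_2^+$ supported in $\overline{3Q}$, normed by $\|\cdot\|_Q$.

Fix $K\ge1$. A cube $Q$ may have a Poincaré property (P) and a correction property (C):

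**(P)** Either $s_1<0$, or $s_1>0$ and $|f|_Q\le Ke_Q(f)$ for all $f\in X$.

**(C)** Either $s_2>0$, or every $h\in A_2^+$ supported in $2Q$ agrees in $\Omega$ with some $\tilde h\in H_Q$ satisfying $\|\tilde h\|_Q\le K\|h\|_Q$.

Call $Q$ *good* if one of the following holds: it has both properties; it has (C) and $\kappa_1<0$; it has (P) and $\kappa_2<0$. For $s_1\neq 0$, unit cubes have both properties.

**Proposition 7.** Suppose $s_1\ne0$, $0<\Lambda(\mathcal G)<\infty$, and all cubes outside $\mathcal G$ are good. Then $\mathrm{id}$ is nuclear and $\nu(\mathrm{id})\le C_K\Lambda(\mathcal G)$.

*Proof.* Take $\mathcal W$ from Lemma 2. By property 2, all its cubes are good. Regard $\varphi_W$ as a multiplication operator from $X$ to $Y$. It suffices to prove
$$\nu\Big(\sum_{W\in\mathcal F}\varphi_W\Big)\lesssim\Lambda(\mathcal F)\qquad\text{for finite }\mathcal F\subset\mathcal W.\tag{11}$$
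Indeed, the partial sums by generation are then Cauchy in the nuclear norm, and their limit is the identity in $\mathcal D'(\Omega)$. We may treat the three kinds of good cubes separately.

Let $T_W=\sum\lambda_k\otimes h_k$ be the operator of Lemma 6. When (C) holds and $s_2\le0$, replace $h_k$ by $\tilde h_k$. For cubes with both properties, Lemma 3 gives (11) at once.

In the other two cases, (1) gives $s_2\le0<s_1$, and $\ell_W<1$. Let $W=W_0\subset W_1\subset\dots\subset W_j$ be the ancestors of $W\in\mathcal D_j$. Put
$$D_{W,0}=I-\Pi_W,\qquad D_{W,m}=\Pi_{W_{m-1}}-\Pi_{W_m}\quad(1\le m\le j).$$
These operators sum to $I$. For fixed $m\ge1$ and $R\in\mathcal D$, let $n_R\le2^{md}$ be the number of $W\in\mathcal F$ with $W_m=R$.

*Cubes with (C) but not (P), where $\kappa_1<0$.* Write $T_W=\sum_mT_WD_{W,m}$. The terms with $m=0$ are covered by (7) and Lemma 3. For $m\ge1$ put
$$S_{R,m}=\sum_{W\in\mathcal F:\,W_m=R}T_WD_{W,m}:\ (X,e_R)\to H_R .$$
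This operator has bounded rank, because $D_{W,m}$ depends only on which child of $R$ contains $W$.

We have $|D_{W,m}f|_R\lesssim e_R(f)$. For polynomials, $|P|_Q\asymp\ell_Q^{-\kappa_1}\sup_{3Q}|P|$, and so $|P|_W\lesssim2^{m\kappa_1}|P|_R$. Therefore (6) gives
$$\|S_{R,m}\|\lesssim2^{m(\kappa_1+\varepsilon)}(2^{-m}\ell_R)^\delta\,n_R^{1/p_2}.$$

*Cubes with (P) but not (C), where $\kappa_2<0$.* Use the transposes and write $T_W=\sum_mD_{W,m}^*T_W$. For $\ell_Q<1$, $\Pi_Q^*h$ is the element of $\theta_Q\mathcal P$ with the same moments as $h$.

If $h$ is supported in $2W$, then $|\langle h,P\rangle|\lesssim\ell_W^{-\kappa_2}\|h\|_W\sup_{3W}|P|$. It follows that
$$D_{W,m}^*h\in H_{W_m},\qquad\|D_{W,m}^*h\|_{W_m}\lesssim2^{m\kappa_2}\|h\|_W .$$
The terms with $m=0$ are covered by (P) and Lemma 3. For $m\ge1$ put $S_{R,m}=\sum_{W\in\mathcal F:\,W_m=R}D_{W,m}^*T_W$. Its range lies in the sum of the spaces $\theta_Q\mathcal P$, where $Q$ is $R$ or a child of $R$. So it has bounded rank. By (P), Hölder's inequality and (6),
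$$\|S_{R,m}\|\lesssim2^{m(\kappa_2+\varepsilon)}(2^{-m}\ell_R)^\delta\,n_R^{1/p_1'}.$$

*Summation.* Recall that $1/t\ge\max(1/p_1',1/p_2)$. In both cases we obtain, for some $\eta>0$,
$$\nu(S_{R,m})\lesssim2^{-m\eta}\,2^{-m\delta}\,n_R^{1/t}\,\ell_R^\delta .$$
For $0\le k\le md$, let $\mathcal R^{m,k}=\{R:2^k\le n_R<2^{k+1}\}$. Since $2^k\#\mathcal R_i^{m,k}\le\#\mathcal F_{i+m}$, we have
$$2^{k/t}2^{-m\delta}\Lambda(\mathcal R^{m,k})\le\Lambda(\mathcal F).$$
Apply Lemma 3 to each family $\mathcal R^{m,k}$. The terms with $m\ge1$ then have total nuclear norm at most
$$C\sum_{m\ge1}(md+1)2^{-m\eta}\Lambda(\mathcal F)\lesssim\Lambda(\mathcal F).$$
This proves (11). ∎

## 7. Proof of Theorem A(ii) and the Corollary

Assume $\Lambda(\Omega)<\infty$. Fix $m\ge2$ so large that
$$\sup_{Q_0}|P|\le2\max_Z|P|\qquad(P\in\mathcal P)\tag{12}$$
whenever $Z$ consists of one point from each generation-$m$ subcube of $Q_0$. This is possible because $\mathcal P$ is finite-dimensional.

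Let $\mathcal G$ consist of the cubes that have a descendant, $m$ generations down, contained in $\Omega$. Then $\#\mathcal G_j\le b_{j+m}$, so $0<\Lambda(\mathcal G)\lesssim\Lambda(\Omega)$. Let $Q\notin\mathcal G$, and rescale $Q$ to $Q_0$. We can then choose $Z$ outside $\Omega$.

*Cases (a) and (b).* Suppose $\kappa_1>0$. Then $A_1^-$ embeds in the bounded continuous functions, and under either convention every $f\in X$ vanishes on $\Omega^c$. By (12),
$$\sup_{Q_0}|P|\le2\max_Z|P-f^Q|\lesssim\|f^Q-P\|_{A_1^-(3Q_0)} .$$
The triangle inequality and the equivalence of norms on $\mathcal P$ give (P).

Suppose $\kappa_2>0$. Then Dirac masses belong to $A_2^+$. By (12) and Hahn–Banach, the functional $P\mapsto\langle h^Q,P\rangle$ is represented by a measure on $Z$ of total variation $O(\|h^Q\|_{A_2^+})$. Subtracting this measure gives (C).

In cases (a) and (b), one $\kappa_i$ is positive and the other is nonzero; for (a) this follows from (1). So $Q$ is good, and Proposition 7 applies.

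*Case (c).* By (a), we may assume $s_2<0$. A central grandchild of $Q$ either meets $\partial\Omega$ or lies outside $\overline\Omega$. In both cases $|Q\setminus\overline\Omega|\gtrsim|Q|$.

Let $Z$ now be the rescaled copy of $Q\setminus\overline\Omega$. By compactness of the unit sphere of $\mathcal P$, we have $\sup_{Q_0}|P|\lesssim\int_Z|P|$. Repeat the two arguments above with this inequality in place of (12). For $s_1>0$, property (P) follows from $A_1^-\hookrightarrow L_{1,\mathrm{loc}}$. Property (C) follows because bounded functions supported in $Q_0$ belong to $A_2^+$. Again Proposition 7 applies.

*Case (d).* E-porosity implies the density condition in (c), so only $s_1=0$ remains. Property (C) holds outside $\mathcal G$, as just shown.

Take $\mathcal W$ from Lemma 2, and discard the cubes with $2W\cap\Omega=\emptyset$. For each remaining $W$, either $\ell_W=1$ or $2W$ meets $\partial\Omega$. On cubes of these two kinds use the seminorm $\inf\{|g|_Q:g|_\Omega=f\}$, and on all other cubes use zero. By the last assertion of Lemma 4, these seminorms satisfy the hypothesis of Lemma 3. Lemmas 6 and 3 give (11), and we conclude as in Proposition 7. ∎

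*Proof of the Corollary.* Here $\tau=t<\infty$, and we may assume $\beta=\delta t-d>0$. Then $\Lambda(\Omega)^t=\sum_{Q\subset\Omega}\ell_Q^\beta|Q|$. Put $\varrho=\min(1,\operatorname{dist}(\cdot,\Omega^c))$.

Each $x\in\Omega$ lies in a dyadic cube $Q\subset\Omega$ with $\ell_Q\asymp\varrho(x)$. So the sum dominates $\int_\Omega\varrho^\beta$. Conversely, $\ell_Q\le4\varrho$ on $\frac12Q$ whenever $Q\subset\Omega$. Hence $\sum_{Q\subset\Omega}\ell_Q^\beta1_{\frac12Q}\lesssim\varrho^\beta$, and integration gives the reverse inequality.

For the last statement, use $W^{k,p}=F^k_{p,2}$ and $L_p=F^0_{p,2}$. ∎

## 8. Proof of Theorem B

Let $\mathcal G^\gamma$ be the family of cubes in the statement, so that the sum equals $\Lambda(\mathcal G^\gamma)^t$. This family contains every $Q$ with $\overline{3Q}\subset\Omega$. If $\delta\le d/t$, the sum therefore diverges, and $\mathrm{id}$ is not nuclear by Theorem A(i). So assume $\delta>d/t$.

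*Lower bound.* Since $A_1$ embeds locally in $A_2$, the form $(F,G)\mapsto\langle\theta F,\theta G\rangle$ is bounded on $A_1(3Q_0)\times A_2'(3Q_0)$. For $Q\in\mathcal G^\gamma$, take $f$ and $g$ witnessing the two capacity bounds. If $\gamma_0$ is small, then $c_Q=\int\theta^2f^Qg^Q$ satisfies $|c_Q|\ge\frac12\int\theta^2$. Define
$$h_Q^Q=\ell_Q^{\kappa_1}\theta f^Q,\qquad\mu_Q(v)=c_Q^{-1}\ell_Q^{d/p_2-s_2}\langle v^Q,\theta g^Q\rangle .$$
Because $s_2<0<s_1$, Lemma 4 gives (8) without moment conditions. The proof of (9) then gives $\Lambda(\mathcal G^\gamma)\lesssim\nu(\mathrm{id})$.

*Upper bound.* We first show that the inequality
$$\|g^Q\|_{A_2'(3Q_0)}\le K'\inf_{P\in\mathcal P}\|g^Q-P\|_{A_2'(3Q_0)}\qquad(g\in C_c^\infty(\Omega))\tag{13}$$
implies (C) with $K=CK'$, where we take $C\ge1$.

Let $h$ be supported in $2Q$. By (13) and Hahn–Banach, the functional $g^Q\mapsto\langle h^Q,g^Q\rangle$ has an extension to $A_2'$ dominated by
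$$CK'\|h^Q\|_{A_2}\inf_{P\in\mathcal P}\|\cdot-P\|_{A_2'(3Q_0)} .$$
By reflexivity, the extension is an element of $A_2$. It is supported in $\overline{3Q_0}$ and annihilates $\mathcal P$, as required.

Now suppose that $Q$ is not good. Since both $\kappa_i$ are negative, (P) and (13) both fail. After normalisation, there are $f\in X$, $g\in C_c^\infty(\Omega)$ and $P_1,P_2\in\mathcal P$ with
$$\sup_{Q_0}|P_i|=1,\qquad\|f^Q-P_1\|_{A_1(3Q_0)}+\|g^Q-P_2\|_{A_2'(3Q_0)}\lesssim1/K'.$$
A product of nonzero polynomials is nonzero. By compactness, there is thus $x\in Q_0$ with $|P_1(x)|,|P_2(x)|\ge c(d,M)>0$.

Let $R$ be the subcube of $Q$, $m$ generations down, that contains $x_Q+\ell_Qx$. Testing with $f/P_1(x)$ and $g/P_2(x)$ gives
$$\operatorname{cap}_i(R)\le C2^{-m}+C_m/K'\qquad(i=1,2).$$
Choose first $m$ and then $K'$ so that the right side is less than $\gamma$. Then at most $\#\mathcal G^\gamma_{j+m}$ cubes of generation $j$ are not good.

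Apply Proposition 7 to the union of $\mathcal G^\gamma$ with the cubes that are not good. Together with (2), it gives $\nu(\mathrm{id})\lesssim\Lambda(\mathcal G^\gamma)$. ∎

## 9. Examples

**Example 1: the limiting case.** For $0<\alpha<1$ and $\beta>0$, consider the E-porous set
$$\Omega=\{(x,y):x>e,\ |y|<x^{-\alpha}(\log x)^{-\beta}\}.$$
Here $b_j\asymp2^{j(1+1/\alpha)}j^{-\beta/\alpha}$ for large $j$. Let $t<\infty$ and $\delta=b(\Omega)/t$. By Theorem A, the embedding is nuclear if and only if $\beta\tau>\alpha t$. For two $F$-spaces this reads $\beta>\alpha$, whatever $q_1$ and $q_2$ are.

**Example 2: box counting fails when $\kappa_1,\kappa_2<0$.** Let $\delta>d/t$, so that $s_2<0<s_1$ by (1). We perforate $\mathbb R^d$, in the spirit of Adams [1].

In the $n$-th unit cube, remove disjoint closed balls centred at the centres of all generation-$n$ subcubes. The remaining set $\Omega$ is quasi-bounded and has $b_j\le j2^{jd}$. Hence $\Lambda(\Omega)<\infty$.

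A bump function at scale $r$ has norm $O(r^{-\kappa_1})$ in $A_1$ and $O(r^{-\kappa_2})$ in $B^{-s_2}_{p_2',1}$. If the radii are small enough, there is therefore a real smooth $g$, equal to $1$ near all the balls, that is small in these two spaces and in $L_2$.

The functions $f_k=\theta(\cdot-k)(1-g)$, $k\in3\mathbb Z^d$, lie in $C_c^\infty(\Omega)$ and are bounded in both $X$ and $Y'$. They have disjoint supports, and $\int f_k^2\gtrsim1$. So $\mathrm{id}$ is not even compact.

**Example 3: the condition $\kappa_1\kappa_2\ne0$ cannot be dropped from (b).** Take $F$-spaces with $\kappa_2=0<\kappa_1$ and $p_2>1$, under the first convention. Then $A_2$ contains no Dirac mass. Consequently $A_2(\mathbb R^d\setminus Z)=A_2$ for every locally finite set $Z$.

Take $\psi\in C_c^\infty(\operatorname{int}Q_0)$ with $\int\psi=1$. By the Fatou property, $\omega_j=\|2^{jd}\psi(2^j\cdot)\|_{A_2}\to\infty$. Choose integers $n_j\ge0$ with
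$$\sum n_j2^{-j\delta t}<\infty,\qquad\sum n_j(2^{-j\delta}\omega_j)^t=\infty .$$
For each $j$ select $n_j$ cubes of generation $j$, all lying in distinct members of a separated family of unit cubes.

In the $n$-th unit cube, let $Z$ consist of the centres of those generation-$j_n$ subcubes that are disjoint from the selected cubes. If $j_n$ grows fast enough, then $\Omega=\mathbb R^d\setminus Z$ has $\Lambda(\Omega)<\infty$.

For a selected $Q\in\mathcal D_j$, the function given by $h_Q^Q=\ell_Q^{\kappa_1}\psi$ has $A_2$-norm $2^{-j\delta}\omega_j$. Apply (4) in $A_1$ to these functions, (3) in $A_2$ to their unit cubes, and then Lemma 1. If $\mathrm{id}$ were nuclear, we would obtain $\sum n_j(2^{-j\delta}\omega_j)^t\lesssim\nu(\mathrm{id})^t$, a contradiction.
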